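\documentclass[12pt,a4paper]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\newcommand{\To}{\longrightarrow}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{One norm for twisted sums of $c_0(\kappa)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castillo and Salguero Alarc\'on represented each twisted sum $Z$ of $c_0(\kappa)$ and a Banach space $X$ on a discrete extension of $B_{X^*}$. They deduced that $Z$ is isomorphically Lindenstrauss if $X$ is Lindenstrauss, and isomorphically polyhedral if $X$ has a boundary with property $(\star)$. We obtain the three results, independently of one another, from one elementary estimate. The argument also makes $(\star)$ unnecessary: every twisted sum of $c_0(\kappa)$ and a polyhedral space is isomorphically polyhedral.
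\end{abstract}

\maketitle

\section{Introduction}

Definitions are collected in the next section. Our subject is the middle space of an exact sequence of Banach spaces
\begin{equation}\label{eq:seq}
\xymatrix{0\ar[r]&c_0(\kappa)\ar[r]^-j&Z\ar[r]^q&X\ar[r]&0.}
\end{equation}
The closest earlier results are the following.
\begin{itemize}
\item For countable $\kappa$, Avil\'es, Marciszewski and Plebanek associate a discrete extension of a dual ball with \eqref{eq:seq} in the proof of \cite[Theorem 3.1]{amp}. Also for countable $\kappa$, Plebanek and Salguero Alarc\'on \cite[Theorem 5.1]{ps} show that $Z$ is isomorphically Lindenstrauss when $X$ is.
\item Castillo and Salguero Alarc\'on prove a representation theorem for arbitrary $\kappa$ \cite[Theorem 4.1]{cs}. From it they derive the Lindenstrauss result and the transfer of boundaries with property $(\star)$ from $X$ to a renorming of $Z$ \cite[Theorems 5.1 and 5.5]{cs}. The latter answers a question of Castillo and Papini \cite{cp}, and is taken up again in \cite{cs2}.
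\end{itemize}
We prove the representation theorem and both renorming theorems in the following form.

\begin{thm}\label{main}
Given \eqref{eq:seq}, one can multiply the norm of $X$ by a positive constant and give $Z$ an equivalent norm so that the following hold.
\begin{enumerate}
\item For some $\kappa$-discrete extension $L$ of $B_{X^*}$ and some isometric embedding $u$, this diagram commutes:
\begin{equation}\label{eq:rep}
\xymatrix{0\ar[r]&c_0(\kappa)\ar[r]^e&C(L)\ar[r]^-r&C(B_{X^*})\ar[r]&0\\
0\ar[r]&c_0(\kappa)\ar[r]^-j\ar@{=}[u]&Z\ar[r]^q\ar[u]^u&X\ar[r]\ar[u]_{\phi_X}&0.}
\end{equation}
\item $Z^*$ is isometric to $\ell_1(\kappa)\oplus_1X^*$. Hence, if $X$ is a Lindenstrauss space, so is $Z$.
\item If $X$ is polyhedral, so is $Z$. If $X$ has a boundary with property $(\star)$, so does $Z$.
\end{enumerate}
\end{thm}

Multiplying the norm by a constant does not change the isometry class of $X$. This normalization is left implicit in \cite{cs}. Section \ref{last} shows that (1) is false without it in general, and that our argument gives the diagram for the original norm of $X$ whenever such a diagram exists.

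The simplification lies in (2) and (3). In \cite{cs} one first builds $L$ and realizes $Z$ as a pullback. Then (2) is obtained by computing a quotient of a space of measures by means of barycenters, and polyhedrality comes from a boundary criterion in \cite{fpst}. Here, (2) follows by changing finitely many coordinates of a vector. Polyhedrality is checked from its definition, because only finitely many coordinates matter on a finite-dimensional subspace. The only theorems behind these two arguments are Hahn--Banach and open mapping. For (1) we claim no new idea: the compactum is that of \cite{amp,cs}, and the same estimate shows that it is compact.

We have not seen the first assertion of (3) in the literature. It is not known to follow from the second, since it is open whether every polyhedral space can be renormed to have a boundary with $(\star)$; see \cite[Introduction]{drrs}, where even a weaker renorming is listed as open. All numbered references to \cite{cs}, and all comparisons of proofs, concern its arXiv version of April 2022. We have not been able to consult the proofs in the journal version or in \cite{cs2}. We do not treat the results of \cite{cs} under $\mathfrak p=\mathfrak c$, nor those on $G$-spaces.

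\section{Preliminaries}

\subsection{Exact sequences and discrete extensions}
Spaces are real and $\kappa$ is an infinite cardinal. Exactness of \eqref{eq:seq} means that $q$ is onto and $j$ is an isomorphism onto $\ker q$; one then calls $Z$ a \emph{twisted sum} of $c_0(\kappa)$ and $X$. The sequence is \emph{trivial on} a subspace $X_0\subset X$ if some operator $s:X_0\to Z$ satisfies $qsx=x$ for all $x\in X_0$. Unit vectors of $c_0(\kappa)$ are written $e_\alpha$. For $y\in\ell_\infty(\kappa)$ we put
\[
\limsup_\alpha|y(\alpha)|=\inf_{F\text{ finite}}\ \sup_{\alpha\notin F}|y(\alpha)|.
\]

Dual balls carry the weak* topology, and $\phi_X:X\to C(B_{X^*})$ is given by $\phi_X(x)(x^*)=x^*(x)$. A compact space $L\supset K$ is a \emph{$\kappa$-discrete extension} of a compact space $K$ if $L\setminus K$ consists of $\kappa$ isolated points. The kernel of the restriction map $r:C(L)\to C(K)$ is then $c_0(\kappa)$, embedded by the operator $e$ of extension by zero.

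\subsection{Lindenstrauss and polyhedral spaces}
A space is \emph{Lindenstrauss} if its dual is isometric to some $L_1(\mu)$. It is \emph{polyhedral} if on each finite-dimensional subspace its norm is the maximum of the moduli of finitely many linear functionals. A \emph{boundary} for $X$ is a set $\mathcal B\subset S_{X^*}$ such that $\|x\|=\max_{b\in\mathcal B}b(x)$ for all $x$. It has \emph{property $(\star)$} if $x^*(x)<\|x\|$ whenever $x\neq0$ and $x^*$ is a weak*-cluster point of $\mathcal B$.

\section{With a little help from my friends}\label{norm}

By the Hahn--Banach theorem there is a bounded family $(f_\alpha)_{\alpha<\kappa}$ in $Z^*$ with $f_\alpha(jy)=y(\alpha)$ for $y\in c_0(\kappa)$. Thus the operator $T:Z\to\ell_\infty(\kappa)$ given by $Tz=(f_\alpha(z))_\alpha$ satisfies $Tjy=y$. By the open mapping theorem, once the norm of $X$ is multiplied by a large enough constant,
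\begin{equation}\label{eq:lift}
\text{each $x\in X$ equals $qw$ for some $w\in Z$ with }\|T\|\,\|w\|\le\tfrac14\|x\|.
\end{equation}
We keep this norm on $X$ and set
\[
\nn z=\max\{\|Tz\|_\infty,\ \|qz\|\}.
\]

\begin{lem}\label{lem}
$\nn\cdot$ is an equivalent norm on $Z$, and
\begin{equation}\label{eq:key}
\limsup_\alpha|f_\alpha(z)|\le\tfrac14\|qz\|\qquad(z\in Z).
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{eq:lift} to $x=qz$ and write $z=jy+w$. Then $Tz=y+Tw$ with $y\in c_0(\kappa)$ and $\|Tw\|_\infty\le\frac14\|qz\|$. This gives \eqref{eq:key}, and also $\|y\|_\infty\le\frac54\nn z$. Hence
\[
\|z\|\le\|j\|\,\|y\|_\infty+\|w\|\le\Big(\frac{5\|j\|}4+\frac1{4\|T\|}\Big)\nn z.
\]
The opposite estimate holds because $T$ and $q$ are bounded.
\end{proof}

Both ingredients are classical. Norms of this shape come from pulling back the quotient map $\ell_\infty(\kappa)\to\ell_\infty(\kappa)/c_0(\kappa)$, see \cite[Section 1.4]{cg}, and the norm of the Johnson--Lindenstrauss space \cite{jl} is an early instance. Choosing weights so that limit functionals are strictly dominated is a standard device in polyhedral renorming; see \cite{fpst}.

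\section{Three little birds}

We now prove Theorem \ref{main}, with $Z$ normed by $\nn\cdot$. None of the three subsections uses the others.

\subsection{Twisted sums of $c_0(\kappa)$ live on discrete extensions}\label{rep}

\begin{proof}[Proof of (1)]
Identify $B_{X^*}$ with its homeomorphic image $q^*B_{X^*}$, and let
\[
L=q^*B_{X^*}\cup\{f_\alpha:\alpha<\kappa\}\subset B_{Z^*},\qquad u(z)(g)=g(z).
\]
By \eqref{eq:key}, a weak*-cluster point $g$ of the $f_\alpha$ satisfies $|g(z)|\le\|qz\|$ for all $z$, that is, $g\in q^*B_{X^*}$. So $L$ is weak*-closed, hence compact. The continuous function $u(je_\alpha)$ is $1$ at $f_\alpha$, and $0$ on $q^*B_{X^*}$ and at $f_\beta$ for $\beta\ne\alpha$. So $L$ is a $\kappa$-discrete extension of $B_{X^*}$. The identities $uj=e$, $ru=\phi_Xq$ and $\|u(z)\|=\nn z$ hold by definition.
\end{proof}

\subsection{The dual of a twisted sum of $c_0(\kappa)$ is an $\ell_1$-sum}\label{dual}

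\begin{proof}[Proof of (2)]
Consider the contraction $\Phi:\ell_1(\kappa)\oplus_1X^*\to Z^*$ given by
\[
\Phi(a,x^*)=\sum_\alpha a_\alpha f_\alpha+q^*x^*.
\]
It is onto: if $g\in Z^*$ and $a=j^*g$, then $g-\sum_\alpha a_\alpha f_\alpha$ vanishes on $\ker q$ and so factors through $q$.

To see that it is isometric, fix $(a,x^*)$, a finite set $F\subset\kappa$ and $x\in B_X$. Take $w$ as in \eqref{eq:lift} and put
\[
z=w+\sum_{\alpha\in F}\big(\operatorname{sgn}a_\alpha-f_\alpha(w)\big)\,je_\alpha.
\]
Then $qz=x$, while $Tz$ equals $\operatorname{sgn}a$ on $F$ and $Tw$ off $F$. Hence $\nn z\le1$ and
\[
\Phi(a,x^*)(z)\ge\sum_{\alpha\in F}|a_\alpha|-\sum_{\alpha\notin F}|a_\alpha|+x^*(x).
\]
The supremum of the right-hand side over $F$ and $x$ is $\|a\|_1+\|x^*\|$, as required. Finally, $\ell_1(\kappa)\oplus_1L_1(\mu)$ is an $L_1$-space.
\end{proof}

\subsection{Twisted sums of $c_0(\kappa)$ and polyhedral spaces are isomorphically polyhedral}

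\begin{proof}[Proof of (3)]
By \eqref{eq:key}, the set $F(z)=\{\alpha:|f_\alpha(z)|>\frac13\}$ is finite whenever $\nn z=1$.

Suppose that $X$ is polyhedral, and let $E\subset Z$ be finite-dimensional. Take a $\frac13$-net $z_1,\dots,z_n$ in the unit sphere of $E$ and put $F=\bigcup_kF(z_k)$. For $\alpha\notin F$ we have $|f_\alpha|\le\frac23$ on that sphere, so these coordinates do not contribute to the norm:
\[
\nn z=\max\big(\{|f_\alpha(z)|:\alpha\in F\}\cup\{\|qz\|\}\big)\qquad(z\in E).
\]
On $q(E)$ the norm of $X$ is the maximum of the moduli of finitely many functionals. Therefore the same is true of $\nn\cdot$ on $E$, and $Z$ is polyhedral.

Suppose next that $\mathcal B$ is a boundary for $X$ with $(\star)$, and let
\[
\mathcal B'=\{\pm f_\alpha:\alpha<\kappa\}\cup q^*\mathcal B.
\]
Its members have norm one, because $f_\alpha(je_\alpha)=1=\nn{je_\alpha}$ and because $\nn w=\|x\|$ in \eqref{eq:lift}. Let $\nn z=1$. Either $\|qz\|=1$, or $|f_\alpha(z)|=1$ for some $\alpha$ in the finite set $F(z)$. So $\mathcal B'$ is a boundary. If $g$ is a weak*-cluster point of $\{\pm f_\alpha:\alpha<\kappa\}$, then $g(z)\le\frac14$ by \eqref{eq:key}. If $g$ is a weak*-cluster point of $q^*\mathcal B$, then $g=q^*x^*$ for a weak*-cluster point $x^*$ of $\mathcal B$, since $q^*$ embeds the compact space $B_{X^*}$ homeomorphically. In that case $g(z)=0$ if $qz=0$, and $g(z)<\|qz\|\le1$ otherwise. Thus $\mathcal B'$ has $(\star)$.
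\end{proof}

The proofs of Lemma \ref{lem} and of the first assertion of (3) apply unchanged when $c_0(\kappa)$ is replaced by any of its nonzero closed subspaces.

\section{Don't let me be misunderstood}\label{last}

The proof of Theorem \ref{main} is complete. This section explains where our statements differ from those of \cite{cs}, and why. We write $\pi:\ell_\infty\to\ell_\infty/c_0$ for the quotient map.

\subsection{The role of the constant}
For a given norm on $X$, a commutative diagram \eqref{eq:rep} with $u$ bounded exists if and only if some bounded family of extensions $f_\alpha$ of the coordinate functionals satisfies
\begin{equation}\label{eq:weak}
\limsup_\alpha|f_\alpha(z)|\le\|qz\|\qquad(z\in Z).
\end{equation}
Indeed, Subsection \ref{rep} uses no more than this. Conversely, given the diagram, put $f_\alpha(z)=u(z)(\alpha)$. For $t>\|qz\|$ the set $\{|u(z)|\ge t\}$ is a compact subset of the discrete space $L\setminus B_{X^*}$, hence finite.

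If $j$ is an isometry and $X$ has the quotient norm, then norm-one extensions satisfy \eqref{eq:weak}, since $\limsup_\alpha|f_\alpha(z)|\le\|z-jy\|$ for every $y\in c_0(\kappa)$. So in that case (1) needs no rescaling.

In general it does. Take $Z=\ell_\infty$, $X=\ell_\infty/c_0$, $j$ the inclusion and $q=\pi/2$, and assume \eqref{eq:weak}. As $\mathrm{id}-T$ vanishes on $c_0$, it equals $S\pi$ for some operator $S$, and \eqref{eq:weak} reads $\|\mathrm{id}-\pi S\|\le\frac12$. Then $S(\pi S)^{-1}$ is a right inverse of $\pi$. This contradicts Phillips' theorem \cite{ph} that $c_0$ is uncomplemented in $\ell_\infty$.

For (3) it matters that the constant in \eqref{eq:key} is smaller than $1$. The sequence $0\To c_0\To c\To\R\To0$, with $qz=\lim_nz(n)$ and $f_n(z)=z(n)$, satisfies \eqref{eq:weak}. The resulting norm is the usual norm of $c$, which is not polyhedral. Here the $f_n$ cluster at $q$, although the boundary $\{\pm1\}$ of $\R$ has no cluster points. The proof of \cite[Theorem 5.5]{cs} regards every cluster point of the new boundary as a cluster point of the old one, so it also needs a margin such as \eqref{eq:key}.

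\subsection{The dichotomy for twisted sums of $c_0(\kappa)$ and $c_0(I)$}
A further application in \cite[Theorem 5.7]{cs} states that, for $X=c_0(I)$, either $Z$ embeds in $\ell_\infty(\kappa)$ or \eqref{eq:seq} is trivial on a copy of $c_0(\kappa^+)$. This is correct for injective operators, and false for isomorphic embeddings.

\begin{prop}
If $X=c_0(I)$, then either there is an injective operator $Z\to\ell_\infty(\kappa)$, or \eqref{eq:seq} is trivial on a copy of $c_0(\kappa^+)$.
\end{prop}

\begin{proof}
If the first alternative fails, any $\kappa$ functionals on $Z$ vanish at a common nonzero vector. So we can recursively choose nonzero vectors $z_\xi\in\ker T$, $\xi<\kappa^+$, such that $qz_\xi$ vanishes on the countable supports of all $qz_\eta$ with $\eta<\xi$. On $\ker T$ we have $\nn z=\|qz\|$. Hence $q$ maps the closed span of the $z_\xi$ isomorphically onto the closed span of $\kappa^+$ nonzero disjointly supported vectors, which is a copy of $c_0(\kappa^+)$.
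\end{proof}

The next example is a weighted variant of the construction in \cite{jl}.

\begin{prop}
Some twisted sum of $c_0$ and $c_0(\mathfrak c)$ neither embeds isomorphically in $\ell_\infty$ nor contains a copy of $c_0(\aleph_1)$.
\end{prop}

\begin{proof}
Let $(A_i)_{i\in I}$ be an almost disjoint family of $\mathfrak c$ infinite subsets of $\N$, and partition $I$ into uncountable sets $I_1,I_2,\dots$. Setting $\tau e_i=\frac1n\pi(1_{A_i})$ for $i\in I_n$ defines an operator $\tau:c_0(I)\to\ell_\infty/c_0$ with $\|\tau x\|=\sup_n\sup_{i\in I_n}|x(i)|/n$. In particular, $\tau$ is injective. The space
\[
Z=\{(y,x)\in\ell_\infty\oplus_\infty c_0(I):\pi y=\tau x\}
\]
is a twisted sum of $c_0$ and $c_0(I)$, with $jy=(y,0)$ and $q(y,x)=x$. The functionals $f_m(y,x)=y(m)$ separate its points. No countable family of functionals separates the points of $c_0(\aleph_1)$, so $Z$ contains no copy of that space.

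Let $S:Z\to\ell_\infty$ be an operator, with coordinates $g_k\in Z^*$. As in the proof that $\Phi$ is onto, $g_k(y,x)=\langle a_k,y\rangle+\langle b_k,x\rangle$, where $b_k\in\ell_1(I)$ and $a_k=j^*g_k\in\ell_1$ has norm at most $\|S\|$. Given $n$, choose $i\in I_n$ outside the supports of all the $b_k$. The vector $z=(\frac1n1_{A_i},e_i)\in Z$ has norm one, and $\|Sz\|\le\|S\|/n$. So $S$ is not an isomorphic embedding.
\end{proof}

\end{document}
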